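\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\h}{\mathcal H}
\newcommand{\hn}{\mathcal H^{\otimes n}}
\newcommand{\F}{\mathcal F}
\newcommand{\Ffin}{\mathcal F_{\mathrm{fin}}(\mathcal H)}
\newcommand{\pn}{\mathcal P_n}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\bt}{\mathbf t}
\newcommand{\dd}{\sigma(ds)\,\sigma(dt)}

\begin{document}

\begin{center}{\Large\bf
A short construction of the Fock representation\\[1mm]
of the $Q$-deformed commutation relations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

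{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
Let $Q$ be a Hermitian kernel with $|Q|\le1$. Bo\.zejko, Lytvynov and Wysocza\'nski showed that, in the Fock representation of the relations
$$\partial_s\partial_t^\dag=Q(s,t)\partial_t^\dag\partial_s+\delta(s,t),$$
the $n$-particle space consists of the $Q$-quasisymmetric functions, and they found the orthogonal projection onto this space. Their proof rests on a positivity theorem of Bo\.zejko and Speicher and on a kernel theorem of J{\o}rgensen, Proskurin and Samo\u{\i}lenko. We give an elementary proof that uses neither. When the positions of the particles are fixed, the scalar product is given by the Gram matrix of tensor products of unit vectors in $\C^2$, with one factor for each pair of particles. Up to phases and repetitions, these tensors are linearly independent. Positivity, the $n$-particle space and the projection are all read off from this fact. The commutation relations follow, including the additional ones that hold where $|Q(s,t)|=1$.
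}

\section{Introduction}

This paper gives a short, self-contained construction of the Fock representation of the $Q$-deformed commutation relations ($Q$-CR)
\begin{equation}\label{QCR}
\partial_s\partial_t^\dag=Q(s,t)\partial_t^\dag\partial_s+\delta(s,t),\quad s,t\in T.
\end{equation}
The variables run over a space $T$ with a reference measure $\sigma$, and $\delta$ is the kernel of the identity operator in $\h:=L^2(T\to\C,\sigma)$. The function $Q$ is measurable, with $Q(s,t)=\overline{Q(t,s)}$ and $|Q(s,t)|\le1$.

Bo\.zejko and Speicher constructed the Fock representation for constant $Q$ in \cite{BS91} and for discrete $T$ in \cite{BS94}. Liguori and Mintchev \cite{LM} treated the case $|Q|\equiv1$, which includes anyons. The general case is due to Bo\.zejko, Lytvynov and Wysocza\'nski \cite{BLW}. The scalar product of $n$-particle vectors is given by a deformed symmetrization operator $\pn$ in $\hn$. The main theorem of \cite{BLW} states that the $n$-particle space $\overline{\Ran(\pn)}$ consists of the functions that satisfy, for each $k$ and almost everywhere,
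\begin{equation}\label{quasi}
f(t_1,\dots,t_n)=Q(t_k,t_{k+1})f(t_1,\dots,t_{k+1},t_k,\dots,t_n)
\quad\text{if }|Q(t_k,t_{k+1})|=1.
\end{equation}
It comes with a formula for the orthogonal projection $\PP_n$ onto this space, and it leads to the additional relations
\begin{equation}\label{extra}
\partial_s^\dag\partial_t^\dag=Q(t,s)\partial_t^\dag\partial_s^\dag,\quad
\partial_s\partial_t=Q(t,s)\partial_t\partial_s\quad\text{if }|Q(s,t)|=1.
\end{equation}
These results are Theorems 7, 8 and 14 of \cite{BLW}, in the numbering of the arXiv version. We prove all three, with no further assumption on $Q$ or $\sigma$.

The known proof has four stages. First, $\pn\ge0$ by a theorem of \cite{BS94}, which is proved by induction over parabolic subgroups, using the Euler--Solomon formula, and by a continuity argument for the spectrum. Second, J{\o}rgensen, Proskurin and Samo\u{\i}lenko \cite{JPS} reduce $\Ker(\pn)$ to two-particle kernels, by another induction and a study of the operator attached to the longest permutation. Third, the two-particle kernels are computed in \cite{BLW}. Fourth, it is verified there that the formula for $\PP_n$ defines a self-adjoint idempotent with the right range. The later treatment by Daletskii, Kalyuzhny, Lytvynov and Proskurin \cite{DKLP} also starts from the theorems of \cite{BS94} and \cite{JPS}. Those two theorems hold for every self-adjoint contraction satisfying the braid relation. For the relations \eqref{QCR}, the coefficients are scalars, and this lets us replace all four stages by one lemma of linear algebra.

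The idea is as follows. To each pair of particles, placed at $s$ and $t$, we attach two unit vectors in $\C^2$ with scalar product $Q(s,t)$, one for each order of the pair. These vectors are proportional if $|Q(s,t)|=1$ and linearly independent otherwise. To an ordering of $n$ particles we attach the tensor product of the vectors of all its pairs. Tensor products preserve linear independence. So the only linear relations between orderings come from the proportionalities, and these give \eqref{quasi}.

Several ingredients are known. Proving positivity one pair at a time goes back, for constant $Q$, to \cite{BS91}; see also \cite{BJS}. For discrete $T$, J{\o}rgensen, Schmitt and Werner \cite{JSW} gave a simpler proof of positivity than that of \cite{BS94}, without a statement on strict positivity (see the remarks after Corollary~3.2 in \cite{BS94}). We therefore claim no novelty for positivity alone. Our point is that the tensor factorization also gives the kernel and the projection. The matrices \eqref{M} below were studied through their determinants by Zagier \cite{Z} for constant $Q$, and by Meljanac and Svrtan \cite{MS} in general; this gives strict positivity when all the parameters have modulus less than~1. The equivalence classes of words in our proof are the commutation classes of Cartier and Foata \cite{CF}. Their role in Fock spaces with parameters $0$ and $1$ is well known, see e.g.\ \cite[Section~3.2]{BKNPW}.

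Section~2 contains the definitions and statements, and Section~3 the proofs. The new argument is the joint proof of Theorems~\ref{main} and~\ref{proj}. The passage from these theorems to the commutation relations follows \cite{BS94,BLW,DKLP}, and is included to make the construction complete.

\section{The Fock representation of the $Q$-CR}

\subsection{The operator $\pn$}

Let $\sigma$ be a Radon measure on a locally compact Polish space $T$; only its $\sigma$-finiteness will be used. Let $Q:T^2\to\C$ be as in the Introduction. In \cite{BLW}, $Q$ may be undefined on a symmetric null set. We put $Q=0$ there, which changes none of the operators below. We identify $\hn$ with $L^2(T^n\to\C,\sigma^{\otimes n})$. All scalar products are linear in the second argument.

Let $n\ge2$. For $\bt=(t_1,\dots,t_n)\in T^n$ and a permutation $\pi\in S_n$, write $\bt_\pi:=(t_{\pi(1)},\dots,t_{\pi(n)})$, so that $(\bt_\pi)_\nu=\bt_{\pi\nu}$. Let $\pi_k$ be the transposition of $k$ and $k+1$. The formula
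\begin{equation}\label{Psi}
(\Psi_kf)(\bt):=Q(t_k,t_{k+1})f(\bt_{\pi_k}),\quad 1\le k\le n-1,
\end{equation}
defines self-adjoint contractions in $\hn$. For $\nu\in S_n$, take a representation $\nu=\pi_{k_1}\dotsm\pi_{k_m}$ that is reduced, i.e., has the least possible $m$, and set $\Psi_\nu:=\Psi_{k_1}\dotsm\Psi_{k_m}$.

We read a permutation $\pi$ as the word $\pi(1)\pi(2)\dots\pi(n)$. Let $I(\pi,\rho)$ be the set of ordered pairs of letters $(i,j)$ such that $i$ precedes $j$ in $\pi$, while $j$ precedes $i$ in $\rho$. For $\bt\in T^n$, define a matrix $M_\bt$ by
\begin{equation}\label{M}
M_\bt(\pi,\rho):=\prod_{(i,j)\in I(\pi,\rho)}Q(t_i,t_j),\quad \pi,\rho\in S_n.
\end{equation}
The next statement is a form of \cite[Proposition~3]{BLW}. It shows in particular that $\Psi_\nu$ is the same for all reduced representations of $\nu$.

\begin{prop}\label{formula}
For $\pi,\nu\in S_n$, $f:T^n\to\C$ and $\bt\in T^n$,
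$$(\Psi_\nu f)(\bt_\pi)=M_\bt(\pi,\pi\nu)f(\bt_{\pi\nu}).$$
\end{prop}

The deformed symmetrization operator is
$$\pn:=\frac1{n!}\sum_{\nu\in S_n}\Psi_\nu.$$
A function $f\in\hn$ is called {\it $Q$-quasisymmetric} if \eqref{quasi} holds for $k=1,\dots,n-1$ and $\sigma^{\otimes n}$-a.a.\ $\bt\in T^n$.

\begin{thm}\label{main}
The operator $\pn$ is self-adjoint and nonnegative, and $\overline{\Ran(\pn)}$ is the space of all $Q$-quasisymmetric functions in $\hn$.
\end{thm}

Since $\pn\ge0$, the null space of the form $(f,\pn g)_{\hn}$ is $\Ker(\pn)$. Hence this form is a scalar product on the {\it $n$-particle space}
$$\F_n(\h):=\overline{\Ran(\pn)}=\Ker(\pn)^\perp\cong\hn/\Ker(\pn).$$

\subsection{The orthogonal projection onto $\F_n(\h)$}

For $\bt\in T^n$, let
$$S_n^1(\bt):=\{\nu\in S_n:|M_\bt(\id,\nu)|=1\}.$$
This set contains the identity permutation $\id$, so we may define
\begin{equation}\label{P}
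(\PP_nf)(\bt):=\frac1{|S_n^1(\bt)|}\sum_{\nu\in S_n^1(\bt)}M_\bt(\id,\nu)f(\bt_\nu).
\end{equation}
In \cite{BLW}, the coefficient $M_\bt(\id,\nu)$ is denoted by $Q_{\nu^{-1}}(\bt)$, and \eqref{P} is written with $Q$ replaced by $0$ wherever $|Q|<1$. The operator is the same, because only values of $Q$ of modulus 1 occur in \eqref{P}.

\begin{thm}\label{proj}
Formula \eqref{P} defines the orthogonal projection in $\hn$ with range $\F_n(\h)$.
\end{thm}

For $n=0,1$, we put $\F_n(\h):=\hn$ and $\pn=\PP_n:=\mathbf 1$, where $\h^{\otimes0}:=\C$.

\begin{cor}\label{compat}
We have $\PP_n\pn=\pn\PP_n=\pn$, and $\PP_n(\PP_k\otimes\PP_{n-k})=\PP_n$ for $0\le k\le n$.
\end{cor}

\subsection{Creation and annihilation operators and their relations}

Let $\Ffin$ be the algebraic direct sum of the spaces $\F_n(\h)$, $n\ge0$, with the scalar product
$$(f,g)_{\F(\h)}:=\sum_{n\ge0}n!\,(f^{(n)},\pn g^{(n)})_{\hn}.$$
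Its completion is the $Q$-deformed Fock space $\F(\h)$, with vacuum $\Omega:=1\in\F_0(\h)$. For $h\in\h$, the creation operator acts in $\Ffin$ by
$$a^+(h)f:=\PP_{n+1}(h\otimes f),\quad f\in\F_n(\h).$$
To describe its adjoint, we put, for a function $g$ on $T^n$ and $s\in T$,
\begin{equation}\label{D}
(D_sg)(t_1,\dots,t_{n-1}):=\sum_{k=1}^n\Big(\prod_{i=1}^{k-1}Q(s,t_i)\Big)g(t_1,\dots,t_{k-1},s,t_k,\dots,t_{n-1}).
\end{equation}
For $n=0$, we put $D_sg:=0$.

\begin{prop}\label{annih}
The adjoint of $a^+(h)$ is defined on $\Ffin$. Its restriction $a^-(h)$ to this space satisfies $a^-(h)\Omega=0$ and
$$a^-(h)\PP_ng=\PP_{n-1}\int_T\overline{h(s)}\,D_sg\,\sigma(ds),\quad g\in\hn,\ n\ge1.$$
\end{prop}

The symbols $\partial_t^\dag$ and $\partial_t$ are understood through
$$a^+(h)=\int_T h(t)\,\partial_t^\dag\,\sigma(dt),\qquad
a^-(h)=\int_T\overline{h(t)}\,\partial_t\,\sigma(dt).$$
To smear their products, we define, for $\varphi\in\h^{\otimes2}$ and $f\in\F_n(\h)$,
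\begin{align*}
a^{++}(\varphi)f&:=\PP_{n+2}(\varphi\otimes f),\\
a^{+-}(\varphi)f&:=\PP_n\int_T\varphi(\cdot,t)\otimes D_tf\,\sigma(dt),\\
a^{--}(\varphi)f&:=\PP_{n-2}\int_{T^2}\varphi(s,t)\,D_sD_tf\,\dd,
\end{align*}
the last expression being zero for $n<2$. As functions of all their $n$ variables, $D_tf$ and $D_sD_tf$ are square integrable. By the Cauchy--Schwarz inequality, the three vectors above depend continuously on $\varphi$ in the $L^2$-norm, hence also in the norm of $\F(\h)$. For $\varphi=g\otimes h$, Corollary~\ref{compat} and Proposition~\ref{annih} show that they equal
$$a^+(g)a^+(h)f,\qquad a^+(g)a^-(\bar h)f,\qquad a^-(\bar g)a^-(\bar h)f.$$
Thus $a^{++}(\varphi)$, $a^{+-}(\varphi)$, $a^{--}(\varphi)$ are the integrals of $\varphi(s,t)$ against $\partial_s^\dag\partial_t^\dag$, $\partial_s^\dag\partial_t$, $\partial_s\partial_t$, respectively. An integral in which the index $t$ comes first is interpreted by exchanging the names of $s$ and $t$.

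\begin{thm}[$Q$-CR]\label{relations}
Relations \eqref{QCR} and \eqref{extra} hold on $\Ffin$ in the following sense. For $g,h\in\h$,
\begin{equation}\label{r1}
a^-(\bar g)a^+(h)=\int_Tgh\,d\sigma+\int_{T^2}g(s)h(t)Q(s,t)\,\partial_t^\dag\partial_s\,\dd.
\end{equation}
If $\varphi\in\h^{\otimes2}$ is zero a.e.\ on the set $\{|Q|<1\}$, then
\begin{align}
\int_{T^2}\varphi(s,t)\,\partial_s^\dag\partial_t^\dag\,\dd
&=\int_{T^2}\varphi(s,t)Q(t,s)\,\partial_t^\dag\partial_s^\dag\,\dd,\label{r2}\\
\int_{T^2}\varphi(s,t)\,\partial_s\partial_t\,\dd
&=\int_{T^2}\varphi(s,t)Q(t,s)\,\partial_t\partial_s\,\dd.\label{r3}
\end{align}
\end{thm}

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{formula}]
Call the passage from a word $\tau$ to $\tau\pi_k$ a {\it step}. It reverses the pair of neighbours $(\tau(k),\tau(k+1))$ and keeps the order of every other pair. A chain of steps from $\pi$ to $\rho$ must therefore reverse each pair in $I(\pi,\rho)$. If $\pi\ne\rho$, then some pair of neighbours in $\pi$ lies in $I(\pi,\rho)$, and reversing it lowers $|I(\pi,\rho)|$ by one. So $|I(\pi,\rho)|$ steps suffice, and we obtain:
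\begin{itemize}
\item[$(*)$] A shortest chain from $\pi$ to $\rho$ reverses each pair in $I(\pi,\rho)$ exactly once, and reverses no other pair.
\end{itemize}
A reduced representation of $\nu$ gives a shortest chain $\pi,\pi\pi_{k_1},\pi\pi_{k_1}\pi_{k_2},\dots,\pi\nu$. We evaluate $(\Psi_{k_1}\dotsm\Psi_{k_m}f)(\bt_\pi)$ along this chain. By \eqref{Psi}, the step that reverses $(i,j)$ contributes the factor $Q(t_i,t_j)$, so $(*)$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{proj}]
First fix $\bt\in T^n$, and write $q_{ij}:=Q(t_i,t_j)$ and $M:=M_\bt$. We regard $M$ as an operator in $\C^{S_n}$. Write $\pi\sim\rho$ if every two letters $i,j$ with $|q_{ij}|<1$ stand in the same order in $\pi$ and in $\rho$. This is an equivalence relation, and $\pi\sim\rho$ if and only if $|M(\pi,\rho)|=1$. Let $[\pi]$ be the class of $\pi$.

\begin{lemma}\label{key}
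The matrix $M$ is self-adjoint and nonnegative. The orthogonal projection $\Pi=\Pi_\bt$ onto $\Ran(M)$ is given by
\begin{equation}\label{Pi}
(\Pi x)(\pi)=\frac1{|[\pi]|}\sum_{\rho\sim\pi}M(\pi,\rho)x(\rho).
\end{equation}
A vector $x$ belongs to $\Ran(M)$ if and only if
\begin{equation}\label{local}
x(\pi)=q_{\pi(k)\pi(k+1)}\,x(\pi\pi_k)\quad\text{whenever }|q_{\pi(k)\pi(k+1)}|=1.
\end{equation}
\end{lemma}

\begin{proof}
For $i<j$, take the unit vectors
$$e_{ij}:=(1,0),\qquad e_{ji}:=\Big(q_{ij},\sqrt{1-|q_{ij}|^2}\,\Big)$$
in $\C^2$. Then $(e_{ij},e_{ji})=q_{ij}$ and $(e_{ji},e_{ij})=q_{ji}$. Put
$$v_\pi:=\bigotimes_{i<j}v_\pi^{ij},\qquad
v_\pi^{ij}:=\begin{cases}e_{ij},&\text{if $i$ precedes $j$ in $\pi$},\\
e_{ji},&\text{if $j$ precedes $i$ in $\pi$}.\end{cases}$$
Multiplying the scalar products of the factors, we get $(v_\pi,v_\rho)=M(\pi,\rho)$.

If $|q_{ij}|=1$, then $e_{ji}=q_{ij}e_{ij}$. After these scalars are pulled out of $v_\pi$, the remaining tensor depends only on the class of $\pi$. Thus
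$$v_\pi=\overline{u(\pi)}\,b_{[\pi]},\qquad |u(\pi)|=1,\quad\|b_{[\pi]}\|=1,$$
and consequently
\begin{equation}\label{phase}
M(\pi,\rho)=u(\pi)\overline{u(\rho)}\quad\text{for }\pi\sim\rho.
\end{equation}
For a class $C$, the $(i,j)$ factor of $b_C$ is taken from $\{e_{ij}\}$ if $|q_{ij}|=1$, and from $\{e_{ij},e_{ji}\}$ if $|q_{ij}|<1$. Each of these systems is linearly independent, and different classes give different choices of factors. Hence {\it the vectors $b_C$ are linearly independent}.

Let $u_C\in\C^{S_n}$ be equal to $u$ on $C$ and to zero elsewhere. For every $x\in\C^{S_n}$,
$$(x,Mx)=\Big\|\sum_\pi x(\pi)v_\pi\Big\|^2=\Big\|\sum_C(u_C,x)\,b_C\Big\|^2.$$
So $M\ge0$, and $Mx=0$ if and only if $x$ is orthogonal to all the $u_C$. Therefore the $u_C$ span $\Ran(M)$. They have disjoint supports and $\|u_C\|^2=|C|$, so that $\Pi x=\sum_C|C|^{-1}(u_C,x)\,u_C$. By \eqref{phase}, this is \eqref{Pi}.

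Finally, $x$ lies in the span of the $u_C$ if and only if $x/u$ is constant on each class. By $(*)$, a shortest chain between equivalent words stays in their class. It is therefore enough that $x/u$ agree at $\pi$ and $\pi\pi_k$ whenever these two words are equivalent. By \eqref{phase}, this is condition \eqref{local}.
\end{proof}

Now we let $\bt$ vary. For a function $f$ on $T^n$, define $f_\bt\in\C^{S_n}$ by $f_\bt(\pi):=f(\bt_\pi)$. Renaming the letters in \eqref{M} gives $M_{\bt_\pi}(\id,\nu)=M_\bt(\pi,\pi\nu)$, so $S_n^1(\bt_\pi)=\{\nu:\pi\nu\sim\pi\}$. Hence Proposition~\ref{formula} and formulas \eqref{P}, \eqref{Pi} yield
$$(\pn f)_\bt=\frac1{n!}M_\bt f_\bt,\qquad(\PP_nf)_\bt=\Pi_\bt f_\bt.$$
For measurable $f$, the function $\PP_nf$ is measurable by \eqref{P}. Since $\sigma^{\otimes n}$ is invariant under permutations,
$$(f,g)_{\hn}=\frac1{n!}\int_{T^n}(f_\bt,g_\bt)\,\sigma^{\otimes n}(d\bt).$$
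It now follows from Lemma~\ref{key} that $\pn$ is self-adjoint and nonnegative, and that $\PP_n$ is a self-adjoint idempotent contraction. The matrices $M_\bt$ and $\Pi_\bt$ have the same kernel for every $\bt$, so $\Ker(\pn)=\Ker(\PP_n)$. Taking orthogonal complements, we get $\overline{\Ran(\pn)}=\Ran(\PP_n)$. This proves Theorem~\ref{proj}.

Furthermore, $\PP_nf=f$ if and only if $f_\bt\in\Ran(M_\bt)$ for a.a.\ $\bt$. By \eqref{local}, this says that, for a.a.\ $\bt$, condition \eqref{quasi} holds for every $k$ at all the points $\bt_\pi$. Permutations preserve null sets, so this is equivalent to the $Q$-quasisymmetry of $f$. Theorem~\ref{main} follows.
\end{proof}

\begin{rem}
The vector $f_\bt$ is indexed by permutations and not by the points $\bt_\pi$, so coinciding coordinates and atoms of $\sigma$ need no separate treatment. The kernels are compared at each $\bt$, so the values of $|Q|$ below 1 may come arbitrarily close to 1.
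\end{rem}

\begin{proof}[Proof of Corollary \ref{compat}]
The first statement holds because $\PP_n$ projects onto the closure of the range of the self-adjoint operator $\pn$. For the second, we argue as in \cite{DKLP}. A $Q$-quasisymmetric function is $Q$-quasisymmetric in its first $k$ variables and in its last $n-k$ variables. By Theorems~\ref{main} and~\ref{proj} and Fubini's theorem, $(\PP_k\otimes\PP_{n-k})\PP_n=\PP_n$. It remains to take adjoints.
\end{proof}

\begin{proof}[Proof of Proposition \ref{annih}]
The range of $a^+(h)$ is orthogonal to $\Omega$, so $a^-(h)\Omega=0$. Let $n\ge1$ and $\mathcal R_n:=\sum_{k=1}^n\Psi_1\dotsm\Psi_{k-1}$, the first term being $\mathbf 1$. By \eqref{Psi} and \eqref{D}, $D_sg=(\mathcal R_ng)(s,\cdot)$.

Each word $\nu$ can be reached from $\id$ by first arranging the letters $2,\dots,n$ and then moving the letter 1 to its position $k$. This gives a unique factorization $\nu=\nu'\pi_1\dotsm\pi_{k-1}$ with $\nu'(1)=1$. The two stages reverse different pairs, so $\Psi_\nu=\Psi_{\nu'}\Psi_1\dotsm\Psi_{k-1}$. Summing over $\nu'$ and $k$, we get
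$$n\pn=(\mathbf 1\otimes\mathcal P_{n-1})\mathcal R_n.$$
Hence, by Corollary~\ref{compat}, for every $f\in\F_{n-1}(\h)$,
\begin{align*}
(a^+(h)f,\PP_ng)_{\F(\h)}
&=n!\,(h\otimes f,\pn g)_{\hn}\\
&=(n-1)!\,(h\otimes\mathcal P_{n-1}f,\mathcal R_ng)_{\hn}\\
&=\Big(f,\PP_{n-1}\int_T\overline{h(s)}\,D_sg\,\sigma(ds)\Big)_{\F(\h)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{relations}]
Let $f\in\F_n(\h)$. Separating the first term in \eqref{D}, we find
$$D_s(h\otimes f)=h(s)f+\big(Q(s,\cdot)h\big)\otimes D_sf.$$
Multiply by $g(s)$, integrate over $s$ and apply $\PP_n$. By Proposition~\ref{annih} and the definition of $a^{+-}$, the result is \eqref{r1}.

After $s$ and $t$ are exchanged on their right-hand sides, \eqref{r2} and \eqref{r3} become
$$a^{++}(\varphi-\Psi_1\varphi)=0,\qquad a^{--}(\varphi-\Psi_1\varphi)=0.$$
For every $F\in\F_{n+2}(\h)$,
$$\big((\varphi-\Psi_1\varphi)\otimes f,F\big)_{\h^{\otimes(n+2)}}
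=\big(\varphi\otimes f,F-\Psi_1F\big)_{\h^{\otimes(n+2)}}=0.$$
Indeed, $\varphi\otimes f$ vanishes a.e.\ where $|Q(t_1,t_2)|<1$, while $F-\Psi_1F$ vanishes a.e.\ where $|Q(t_1,t_2)|=1$, by Theorem~\ref{main}. Thus $\PP_{n+2}((\varphi-\Psi_1\varphi)\otimes f)=0$, which is \eqref{r2}.

For $\psi\in\h^{\otimes2}$, put $\psi^*(s,t):=\overline{\psi(t,s)}$. The operators $a^{--}(\psi)$ and $a^{++}(\psi^*)$ are adjoint to each other on $\Ffin$. This is clear for $\psi=g\otimes h$, and extends to all $\psi$ by linearity and continuity. Since $Q$ is Hermitian, $(\Psi_1\varphi)^*=\Psi_1(\varphi^*)$, and $\varphi^*$ also vanishes a.e.\ on $\{|Q|<1\}$. So \eqref{r3} for $\varphi$ is the adjoint of \eqref{r2} for $\varphi^*$.
\end{proof}

\end{document}
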